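\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\p}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Ground states of spin-orbit-coupled Bose--Einstein condensates\\ at all ratios of the Raman and spin-orbit couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ground states of the coupled Gross--Pitaevskii equations with spin-orbit coupling $k_0$ and Raman coupling $\Omega$ as $k_0^2+|\Omega|\to\infty$, with no restriction on the ratio $s=|\Omega|/(2k_0^2)$. We determine the ground state energy up to $o(1)$, uniformly in $s\in[0,\infty]$, and identify the limiting profiles. In particular, the constant left open by Bao and Cai in the regime $|k_0|\ll|\Omega|\ll k_0^2$ equals $1/8$. The ground state is unique up to a phase when $|\Omega|$ is large and $|\Omega|\ge(2+\eta)k_0^2$, and the constant $2$ is optimal. For spin-symmetric systems we prove that ground states are striped below an explicit ratio $s_*$, and that there are exactly two of them for $s_*<s<1$. For harmonic traps and $s\neq1$, the remainder in the energy is $O((k_0^2+|\Omega|)^{-1})$, which locates the stripe transition within a bounded interval of $\Omega$. At $s=1$ this rate fails: for a class of one-dimensional systems the remainder has exact order $|k_0|^{-6/5}$.
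\end{abstract}

\section{Introduction}
A pair of Raman lasers can tie the internal state of a neutral atom to its momentum. Lin, Jim\'enez-Garc\'ia and Spielman \cite{Lin} used this mechanism in 2011 to produce a Bose--Einstein condensate (BEC) with spin-orbit (SO) coupling. Depending on the laser intensity, such a condensate displays density stripes, occupies one of two plane waves, or stays at zero momentum; see \cite{Mar} for a review.

In dimension $d\in\{1,2,3\}$, the mean field model consists of the dimensionless coupled Gross--Pitaevskii equations
\begin{equation}\label{cgpe}
\begin{split}
i\p_t\psi_1&=\Big[-\tfrac12\Delta+V_1+ik_0\p_x+\tfrac\delta2+\beta_{11}|\psi_1|^2+\beta_{12}|\psi_2|^2\Big]\psi_1+\tfrac\Omega2\psi_2,\\
i\p_t\psi_2&=\Big[-\tfrac12\Delta+V_2-ik_0\p_x-\tfrac\delta2+\beta_{12}|\psi_1|^2+\beta_{22}|\psi_2|^2\Big]\psi_2+\tfrac\Omega2\psi_1.
\end{split}
\end{equation}
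Here $\bx=(x,\bx')\in\R\times\R^{d-1}$, and the real numbers $k_0,\Omega,\delta$ are the SO coupling, the Raman coupling and the detuning. The interactions form a real symmetric matrix $A=(\beta_{jl})$. With $Q(n)=n^TAn$, the energy of $\Phi=(\phi_1,\phi_2)^T$ is
\begin{equation}\label{energy}
\begin{split}
E(\Phi)=\int_{\R^d}\Big[&\tfrac12|\nabla\Phi|^2+(V_1+\tfrac\delta2)|\phi_1|^2+(V_2-\tfrac\delta2)|\phi_2|^2+\Omega\re(\phi_1\bar\phi_2)\\
&+ik_0(\bar\phi_1\p_x\phi_1-\bar\phi_2\p_x\phi_2)+\tfrac12Q(|\phi_1|^2,|\phi_2|^2)\Big]d\bx .
\end{split}
\end{equation}
Ground states are the minimizers of $E$ with unit $L^2$ norm, and $E_g$ is their energy.

The closest earlier work is that of Bao and Cai \cite{BC15}, surveyed in \cite{BC18}. They proved the existence of ground states, and their uniqueness results \cite{BC11,BC15} concern $k_0\Omega=0$. Their theorem on the competition between the two couplings \cite[\S2.4]{BC15} gives the limiting profile when $|\Omega|\ll|k_0|$ or $|\Omega|\gg k_0^2$. For $|k_0|\ll|\Omega|\ll k_0^2$ it states that $E_g\approx-k_0^2/2-C_0\Omega^2/k_0^2$ with an unspecified $C_0>0$. They asked for the value of $C_0$ and suggested that the density may oscillate in this regime. The regime $|\Omega|\sim k_0^2$, where the phase transitions take place, is not covered.

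In physics, the three phases were found by Ho and Zhang \cite{HZ} and by Li, Pitaevskii and Stringari \cite{LPS} by minimizing over superpositions of two plane waves. The dressed interaction constants, the effective mass and the threshold $s_*$ used below are known from such calculations \cite{Lin,HZ,LPS,MLPS}, and a formal perturbation theory of the stripes is given in \cite{MS}. We are not aware of a proof that the true minimizers of \eqref{energy} behave in this way.

Our aim is to describe the competition for every ratio $s=|\Omega|/(2k_0^2)$. For the interaction matrices allowed in \cite[\S2.4]{BC15}, we prove that
\begin{equation}\label{main}
E_g=e_0+e_1(s)+o(1),\qquad
e_0=\begin{cases}-\dfrac{k_0^2}{2}-\dfrac{\Omega^2}{8k_0^2},&|\Omega|\le2k_0^2,\\[2mm]-\dfrac{|\Omega|}2,&|\Omega|\ge2k_0^2,\end{cases}
\end{equation}
uniformly as $k_0^2+|\Omega|\to\infty$. Here $e_1(s)$ is the infimum of an explicit functional, which also gives the profiles. We then count the ground states in two of the three phases, establish the stripes in the third, and find the order of the remainder for harmonic traps.

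Several of our tools are borrowed. The reduction to the bottom of a band is in the spirit of effective mass theorems \cite{AP}. Convexity in the density is used as in \cite{LSY,BC15}. Normalizing the difference of two minimizers is a standard route to local uniqueness; see, e.g., \cite{GLWZ}. The boundary layer at $s=1$ is a fourth-order analogue of the one in \cite{DPS}.

Section 2 contains the limiting problem, the proof of \eqref{main}, and the results on uniqueness and symmetry breaking. Section 3 is devoted to convergence rates, and section 4 lists what remains open. We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, $D=-i\p_x$, and $\hat u(\xi)$, $\xi=(\xi_1,\xi')$, for the unitary Fourier transform. The operators $\nabla'$ and $\Delta'$ act in $\bx'$.

\section{Ground states}
We fix $V_1,V_2,\delta$ and $A$, and assume throughout:
\begin{quote}
(H) $V_1,V_2\ge0$ are locally bounded and tend to $\infty$ as $|\bx|\to\infty$. The matrix $A$ is positive semidefinite or has nonnegative entries.
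\end{quote}
Thus $Q\ge0$ on $[0,\infty)^2$. Under (H), ground states exist for all $k_0$ and $\Omega$ \cite[\S2.1]{BC15}.

Complex conjugation reverses the sign of $k_0$, and $\phi_2\mapsto-\phi_2$ reverses that of $\Omega$. We therefore take $k_0\ge0\ge\Omega$, not both zero, and use the independent parameters
\[
s=\frac{|\Omega|}{2k_0^2}\in[0,\infty],\qquad\lambda=\max\{k_0,\sqrt{|\Omega|/2}\}.
\]
The following are continuous functions of $s$ on the compact interval $[0,\infty]$:
\[
\alpha=\frac{k_0}\lambda=\min\{1,s^{-1/2}\},\quad\omega=\frac{|\Omega|}{2\lambda^2}=\min\{1,s\},\quad p_s=\sqrt{1-\omega^2},\quad\nu=2-\alpha^2-\omega^2.
\]
Thus $\nu=1-s^2$ for $s\le1$, $\nu=1-1/s$ for $s\ge1$, and $e_0=-\lambda^2(1+\omega^2)/2$. We set $q=\lambda p_s$.

With $W_1=V_1+\delta/2$ and $W_2=V_2-\delta/2$, split the shifted energy as
\begin{gather*}
\cE(\Phi):=E(\Phi)-e_0\|\Phi\|^2=T(\Phi)+P(\Phi)+N(\Phi),\\
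P(\Phi)=\int\big(W_1|\phi_1|^2+W_2|\phi_2|^2\big),\qquad N(\Phi)=\frac12\int Q(|\phi_1|^2,|\phi_2|^2).
\end{gather*}
In terms of the Pauli matrices, $T$ is the quadratic form of
\[
K=-\tfrac12\Delta-k_0D\sigma_z+\tfrac\Omega2\sigma_x-e_0.
\]

\subsection{The limiting problem}
Put $p=\xi_1/\lambda$ and $\alpha p+i\omega=R(p)e^{i\theta(p)}$, with $R\ge0$ and $\theta\in[0,\pi]$. The symbol of $K$ has the eigenvalues $\frac12|\xi'|^2+\lambda^2\vep_\pm(p)$, where
\begin{equation}\label{bands}
\vep_\pm(p)=\tfrac12(R(p)\pm1)^2+\tfrac12(1-\alpha^2)p^2.
\end{equation}
The lower one has the unit eigenvector $\chi(p)=(\cos\frac\theta2,\sin\frac\theta2)^T$. In particular, $T(\Phi)\ge\frac12\|\nabla'\Phi\|^2\ge0$.

Let $J=\{+1,-1\}$ if $s<1$ and $J=\{0\}$ if $s\ge1$. The zeros of $\vep_-$ are the points $jp_s$, $j\in J$, where $R=1$ and $\vep_-''=\nu$. Since $R$ is $1$-Lipschitz, $R\ge\frac12$ for $|p-jp_s|\le\frac12$. On these intervals $\chi$ and $\vep_-$ are smooth, with derivatives bounded uniformly in $s$. Moreover,
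\begin{equation}\label{bandbounds}
\vep_+(p)\ge\tfrac12(1+p^2),\qquad\tfrac\nu8(|p|-p_s)^2\le\vep_-(p)\le\tfrac12(|p|-p_s)^2 .
\end{equation}
For the lower bound on $\vep_-$ when $s<1$, use $R-1=(p^2-p_s^2)/(R+1)$ and $R+1\le|p|+2$. The other bounds follow directly from \eqref{bands}.

Write $\chi_j=\chi(jp_s)$ and $\chi_j'=\chi'(jp_s)$. For a family of scalar functions $u=(u_j)_{j\in J}$, set
\[
\cJ u=\sum_{j\in J}e^{ijqx}u_j\chi_j,\qquad\cJ'u=\sum_{j\in J}e^{ijqx}u_j\chi_j'.
\]
Let $n_j=\frac12(1+jp_s,1-jp_s)^T$. For $s<1$, the vector of component densities of $\cJ u$ is
\begin{equation}\label{dens}
|u_+|^2n_++|u_-|^2n_-+s\re(e^{2iqx}u_+\bar u_-)\,(1,1)^T .
\end{equation}
For $s\ge1$ it is $|u_0|^2n_0$. Deleting the oscillating terms from $P(\cJ u)$ and $N(\cJ u)$ therefore leaves
\[
P_s(u)=\sum_j\int U_j|u_j|^2,\qquad N_s(u)=\frac12\sum_{j,l}B_{jl}\int|u_j|^2|u_l|^2,
\]
where, with $g=\frac14(\beta_{11}+2\beta_{12}+\beta_{22})\ge0$,
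\[
U_j=(W_1,W_2)\,n_j,\qquad B_{jj}=Q(n_j),\qquad B_{+-}=B_{-+}=n_+^TAn_-+gs^2 .
\]
We have $N_s\ge0$, because it is an average of values of $N$ over the relative phase of $u_+$ and $u_-$. The limiting problem is
\begin{equation}\label{limit}
e_1(s)=\inf_{\|u\|=1}F_s(u),\quad F_s=T_s+P_s+N_s,\quad T_s(u)=\frac12\int\big(\nu|\p_xu|^2+|\nabla'u|^2\big).
\end{equation}
It is posed on $X_s=\{u\in H^1:P_s(u)<\infty\}$, in which $C_c^\infty$ is dense. For $s\ne1$ we have $\nu>0$, so the compact embedding $X_s\subset L^2\cap L^4$ shows that the set $\cM_s$ of minimizers is nonempty.

\begin{lemma}\label{lem:min}
Let $s\ne1$, $u\in\cM_s$, $\mu=F_s(u)+N_s(u)$, and
\[
L_j=-\tfrac12(\nu\p_x^2+\Delta')+U_j+\sum_lB_{jl}|u_l|^2-\mu .
\]
Then $L_j\ge0$, and $u_j$ is a complex multiple, possibly zero, of the positive normalized first eigenfunction $\psi_j$ of $L_j$.
\end{lemma}
\begin{proof}
The family $a=(|u_j|)_j$ is also a minimizer. For real $b\in X_s$ with $\|b\|=1$,
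\[
F_s\big(\sqrt{1-t^2}\,a+itb\big)=e_1(s)+t^2\sum_j\langle b_j,L_jb_j\rangle+O(t^4),
\]
so $L_j\ge0$. The Euler--Lagrange equation is $L_ju_j=0$. It remains to recall that a Schr\"odinger operator with a confining potential has discrete spectrum, and that its lowest eigenvalue is simple with a positive eigenfunction \cite[\S XIII.12]{RS}.
\end{proof}

We next attach an \emph{envelope} $u$ to every $\Phi\in H^1$. Decompose
\begin{equation}\label{decomp}
\hat\Phi(\xi)=f(\xi)\chi(\xi_1/\lambda)+\hat\Upsilon(\xi),\qquad\hat\Upsilon(\xi)\perp\chi(\xi_1/\lambda).
\end{equation}
Define $u_j$ by $\hat u_j(\xi-jq\mathbf e_x)=f(\xi)\mathbf 1_{\{j\xi_1\ge0\}}$, where $\mathbf e_x$ is the first unit vector.

\begin{lemma}\label{lem:env}
Let $I\subset[0,\infty]\setminus\{1\}$ be compact, $s\in I$ and $\lambda\ge1$. Let $u$ be the envelope of $\Phi\in H^1$ and $r=\Phi-\cJ u$. Then $\|u\|\le\|\Phi\|$ and
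\begin{equation}\label{env}
\|\nabla u\|^2+\lambda^2\|r\|^2+\|\nabla r\|^2\le C_IT(\Phi),\qquad\|\Phi\|_6^2\le C_I\big(\|\Phi\|^2+T(\Phi)\big).
\end{equation}
\end{lemma}
\begin{proof}
We have $\|u\|=\|f\|\le\|\Phi\|$. By \eqref{bandbounds},
\begin{equation}\label{Tlow}
T(\Phi)\ge\sum_j\int\Big[\tfrac12|\xi'|^2+\lambda^2\vep_-\big(jp_s+\tfrac{\xi_1}\lambda\big)\Big]|\hat u_j|^2+\frac12\int(\lambda^2+|\xi|^2)|\hat\Upsilon|^2,
\end{equation}
and the sum controls $\|\nabla u\|^2$. On $\{j\xi_1\ge0\}$ we have $\hat r=\hat\Upsilon+f(\chi(p)-\chi_j)$, with $|\chi(p)-\chi_j|\le C\min\{1,|p-jp_s|\}$. Since $q\le\lambda$,
\[
(\lambda+|\xi|)\,|\chi(p)-\chi_j|\le C|\xi-jq\mathbf e_x|.
\]
This gives the bounds on $r$. The $L^6$ bound follows from $|\cJ u|\le\sqrt2|u|$ and the Sobolev inequality for $u$ and $r$.
\end{proof}

Consider parameters $\lambda_n\to\infty$ and $s_n\to s\ne1$, and mark the corresponding objects by the index $n$. For fixed $u,v\in L^2\cap L^4$, the Riemann--Lebesgue lemma gives
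\begin{equation}\label{RL}
\langle\cJ_nu,\cJ_nv\rangle\to\langle u,v\rangle,\quad N(\cJ_nu)\to N_s(u),\quad N''(\cJ_nu)[\cJ_nv,\cJ_nv]\to N_s''(u)[v,v].
\end{equation}
Here derivatives are taken over $\R$. Likewise $P(\cJ_nu)\to P_s(u)$ if $W_1,W_2$ are bounded on the support of $u$.

\begin{lemma}\label{lem:comp}
Let $\lambda_n\to\infty$ and $s_n\to s\ne1$. Suppose $\|\Phi_n\|=1$ and $T_n(\Phi_n)+P(\Phi_n)\le C$. Along a subsequence, the envelopes $u^n$ converge, weakly in $H^1$ and strongly in $L^2$, to some $u\in X_s$ with $\|u\|=1$. Moreover,
\[
\Phi_n-\cJ_nu\to0\ \text{ in }L^2\cap L^4,\qquad\liminf T_n(\Phi_n)\ge T_s(u),\qquad\liminf P(\Phi_n)\ge P_s(u).
\]
\end{lemma}
\begin{proof}
By \eqref{env}, a subsequence of $u^n$ converges to some $u$ weakly in $H^1$ and in $L^2_{\rm loc}$, and $\Phi_n-\cJ_nu\to0$ in $L^2_{\rm loc}$. The densities $|\Phi_n|^2$ are tight by (H), and $|\cJ_nu|\le\sqrt2|u|$. Hence the convergence holds in $L^2$, and also in $L^4$ by the $L^6$ bound. Now \eqref{RL} gives $\|u\|=1\ge\|u^n\|$, so $u^n\to u$ in $L^2$.

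On $\{|\xi|\le M\}$, the bracket in \eqref{Tlow} converges uniformly to $\frac12(|\xi'|^2+\nu\xi_1^2)$. Letting $n\to\infty$ and then $M\to\infty$ gives the inequality for $T_n$. For $P$, replace $W_l$ by $\min\{W_l,M\}$, let $n\to\infty$, and use monotone convergence in $M$.
\end{proof}

\begin{lemma}\label{lem:up}
If $\lambda_n\to\infty$ and $s_n\to s\in[0,\infty]$, then $\limsup(E_g-e_0)\le e_1(s)$.
\end{lemma}
\begin{proof}
Let $u\in C_c^\infty$ with $\|u\|=1$, and take $\Phi_n=\cJ_nu+\lambda_n^{-1}\cJ_n'Du$. If $s=1$, then $u$ is scalar; we place it in any one slot $j$ available for $s_n$ and put zero in the other slot, if there is one. In all cases $\|\Phi_n\|\to1$, $P(\Phi_n)\to P_s(u)$ and $N(\Phi_n)\to N_s(u)$.

The Fourier transform of the $j$th summand of $\Phi_n$, evaluated at $\xi+jq_n\mathbf e_x$, is $\hat u_j(\xi)(\chi_j+t\chi_j')$ with $t=\xi_1/\lambda_n$. For all real $t$,
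\[
|\chi_j+t\chi_j'-\chi(jp_{s_n}+t)|\le Ct^2.
\]
So the component of this summand in the upper band contributes $O(\lambda_n^{-2})$ to $T_n$. By \eqref{bandbounds} and dominated convergence, the contribution of the lower band tends to $\frac12\int(\nu\xi_1^2+|\xi'|^2)|\hat u_j|^2$.

If $s<1$, there is also a cross term between the two summands. It is a finite sum of integrals of $e^{\pm2iq_nx}$ against fixed $C_c^\infty$ functions, with coefficients $O(\lambda_n^2)$, and hence tends to zero. Thus $\cE_n(\Phi_n/\|\Phi_n\|)\to F_s(u)$, and the lemma follows by density.
\end{proof}

\subsection{Competition between $\Omega$ and $k_0$}

\begin{theorem}[All ratios]\label{thm:main}
Assume {\rm(H)}.

{\rm(i)} The function $e_1$ is continuous on $[0,\infty]$, and $E_g-e_0-e_1(s)\to0$ as $\lambda\to\infty$, uniformly in $s\in[0,\infty]$.

{\rm(ii)} Let $\Phi_n$ be ground states for $\lambda_n\to\infty$ and $s_n\to s\ne1$. Along a subsequence, there is $u\in\cM_s$ such that $\Phi_n-\cJ_nu\to0$ in $L^2\cap L^4$.

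{\rm(iii)} Let $g>0$. The densities $|w_n|^2$ of all minimizing sequences for $e_1(1)$ converge in $L^1$ to the same function $\rho_*$. If $\Phi_n=(\phi_1^n,\phi_2^n)^T$ are ground states for $\lambda_n\to\infty$ and $s_n\to1$, then
\[
\|\phi_1^n-\phi_2^n\|\to0,\qquad|\Phi_n|^2\to\rho_*\ \text{ in }L^1.
\]
For $d=1$, $\rho_*=g^{-1}\big(\mu-\frac{V_1+V_2}2\big)_+$, where $\mu$ is fixed by $\int\rho_*=1$.
\end{theorem}

\begin{proof}
Let $\Phi_n$ be ground states for $\lambda_n\to\infty$ and $s_n\to s$. We have $T_n,N\ge0$ and $P(\Phi_n)\ge-|\delta|/2$, so Lemma \ref{lem:up} shows that all three terms are bounded. We claim that
\begin{equation}\label{seq}
\cE_n(\Phi_n)\to e_1(s).
\end{equation}

\emph{The case $s\ne1$.} By Lemma \ref{lem:comp} and \eqref{RL}, every subsequence has a further subsequence with $\liminf\cE_n(\Phi_n)\ge F_s(u)\ge e_1(s)$. Together with Lemma \ref{lem:up}, this proves \eqref{seq} and (ii).

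\emph{The case $s=1$.} Now Lemma \ref{lem:env} is not available. Fix $\tau\in(0,1)$, and apply the inequality $T\ge0$ with the same $k_0$ and with Raman coupling $-2\tau k_0^2$. This gives
\[
T_n(\Phi_n)+e_0+k_0^2(s_n-\tau)\langle\Phi_n,\sigma_x\Phi_n\rangle\ge-\tfrac12k_0^2(1+\tau^2).
\]
Since $k_0\to\infty$ and $e_0/k_0^2\to-1$, we get $\liminf\langle\Phi_n,\sigma_x\Phi_n\rangle\ge(1+\tau)/2$. Letting $\tau\to1$,
\[
\|\phi_1^n-\phi_2^n\|^2=1-\langle\Phi_n,\sigma_x\Phi_n\rangle\to0 .
\]
Put $\rho_n=|\Phi_n|^2$ and $m_n=|\phi_1^n|^2-|\phi_2^n|^2$, so that $\|m_n\|_1\to0$. As $Q(\frac12,\frac12)=g$, homogeneity gives a constant $C_1>0$ such that, where $\rho_n>0$,
\begin{equation}\label{Qlow}
Q(|\phi_1^n|^2,|\phi_2^n|^2)\ge\rho_n^2\big(g-C_1|m_n|/\rho_n\big)_+ .
\end{equation}
Choose $M_n\to\infty$ so slowly that
\[
\Big(M_n+\sup_{|\bx|\le2M_n}(V_1+V_2)\Big)\|m_n\|_1\to0.
\]
Let $0\le\zeta_n\le1$ equal $1$ for $|\bx|\le M_n$ and $0$ for $|\bx|\ge2M_n$, with $|\nabla\zeta_n|\le C/M_n$. Define $w_n\in X_1$ by
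\[
w_n=\zeta_n\min\{\rho_n,M_n\}^{1/2}\quad\text{if }g>0,\qquad w_n=\zeta_n\rho_n^{1/2}\quad\text{if }g=0 .
\]
If $g>0$, we split according to whether $C_1|m_n|\le g\rho_n/2$ and use \eqref{Qlow} to obtain
\[
\int_{\{\rho_n>M_n\}}\rho_n\le\frac{4N(\Phi_n)}{gM_n}+\frac{2C_1}g\|m_n\|_1\to0 .
\]
Since $\rho_n$ is tight, $\|\rho_n-w_n^2\|_1\to0$ in both cases.

We compare the three parts of the energy. The left side of \eqref{Qlow} is at least $gw_n^4-C_1M_n|m_n|$. Next, $U_0=(V_1+V_2)/2$, and the choice of $M_n$ gives $P(\Phi_n)\ge\int U_0w_n^2-o(1)$. Finally,
\[
\|\nabla'w_n\|\le\|\nabla'\Phi_n\|+C/M_n\le(2T_n(\Phi_n))^{1/2}+o(1).
\]
Therefore $e_1(1)\le F_1(w_n/\|w_n\|)\le\cE_n(\Phi_n)+o(1)$. With Lemma \ref{lem:up}, this proves \eqref{seq} and shows that $w_n/\|w_n\|$ is a minimizing sequence.

For normalized $w,\tilde w\in X_1$, test $F_1$ with $((|w|^2+|\tilde w|^2)/2)^{1/2}$. The gradient term is convex in the density, so
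\[
\tfrac g8\big\||w|^2-|\tilde w|^2\big\|^2\le\tfrac12\big(F_1(w)+F_1(\tilde w)\big)-e_1(1).
\]
If $g>0$, the densities of all minimizing sequences thus have a common limit $\rho_*$ in $L^2$, and by tightness in $L^1$. For $d=1$, $F_1=\int(U_0\rho+\frac g2\rho^2)$ with $\rho=|w|^2$. This is minimized over probability densities by $(\mu-U_0)_+/g$, and mollifying its square root gives a minimizing sequence. This proves (iii).

\emph{Proof of} (i). Given $s_n\to s$, use \eqref{seq} at each fixed $s_n$ to choose $\lambda_n\ge n$ with $|E_g-e_0-e_1(s_n)|\le1/n$. Applying \eqref{seq} to $(\lambda_n,s_n)$ gives $e_1(s_n)\to e_1(s)$. Uniform convergence now follows from \eqref{seq} and the compactness of $[0,\infty]$.
\end{proof}

The functional $F_0$ is the energy \eqref{energy} with $k_0=\Omega=0$. The case $s\to0$ therefore answers the question in \cite{BC15}.

\begin{corollary}\label{cor:C0}
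If $k_0\to\infty$ and $|\Omega|=o(k_0^2)$, then
\[
E_g=-\frac{k_0^2}2-\frac{\Omega^2}{8k_0^2}+e_1(0)+o(1).
\]
In particular $C_0=1/8$. For ground states $(\phi_1,\phi_2)^T$, the $L^2$ distance from $(e^{-iqx}\phi_1,e^{iqx}\phi_2)$ to $\cM_0$ tends to zero. The same holds with $k_0$ in place of $q$ if and only if $|\Omega|=o(k_0^{3/2})$.
\end{corollary}
\begin{proof}
As $s\to0$, $\chi_+\to(1,0)^T$ and $\chi_-\to(0,1)^T$, so the first assertions follow from Theorem \ref{thm:main}. Also $k_0-q\sim\Omega^2/(8k_0^3)$. If this tends to zero, $q$ can be replaced by $k_0$. Otherwise $k_0-q\to\tau\in(0,\infty]$ along a subsequence. Along a further subsequence, $(e^{-ik_0x}\phi_1,e^{ik_0x}\phi_2)$ tends weakly to zero if $\tau=\infty$, and tends to $(e^{-i\tau x}u_+,e^{i\tau x}u_-)$ with $u\in\cM_0$ if $\tau<\infty$. Neither limit lies in the compact set $\cM_0$, by Lemma \ref{lem:min}.
\end{proof}

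\subsection{Uniqueness and symmetry breaking}
Let $s\ne1$ and $u\in\cM_s$. In the notation of Lemma \ref{lem:min}, the second variation at $u$ is
\begin{equation}\label{hess}
\begin{split}
\mathcal H(v)&=T_s(v)+P_s(v)-\mu\|v\|^2+\tfrac12N_s''(u)[v,v]\\
&=\sum_j\langle v_j,L_jv_j\rangle+2\sum_{j,l}B_{jl}\int\re(\bar u_jv_j)\re(\bar u_lv_l).
\end{split}
\end{equation}
We call $u$ \emph{nondegenerate} if $\mathcal H(v)>0$ for all nonzero $v\in X_s$ with $\langle u,v\rangle=0$, where the inner product is the complex one.

\begin{lemma}\label{lem:loc}
Let $\lambda_n\to\infty$, $s_n\to s\ne1$, and let $u\in\cM_s$ be nondegenerate. Suppose $\Phi_n,\tilde\Phi_n$ are ground states such that $\Phi_n-\cJ_nu$ and $\tilde\Phi_n-\cJ_nu$ tend to zero in $L^2\cap L^4$. Then $\Phi_n$ and $\tilde\Phi_n$ differ by a constant phase for large $n$.
\end{lemma}
\begin{proof}
After multiplying $\tilde\Phi_n$ by phases tending to $1$, we may assume $\langle\Phi_n,\tilde\Phi_n\rangle>0$. Suppose $t_n=\|\tilde\Phi_n-\Phi_n\|>0$ along a subsequence, and set $\Psi_n=(\tilde\Phi_n-\Phi_n)/t_n$. Then $\langle\Phi_n,\Psi_n\rangle=-t_n/2\to0$.

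The Lagrange multiplier $\mu_n=\cE_n(\Phi_n)+N(\Phi_n)$ tends to $\mu$. The functional $\cE_n-\mu_n\|\cdot\|^2$ is stationary at $\Phi_n$ and takes the same value at $\tilde\Phi_n$. Taylor's formula, divided by $t_n^2$, reads
\begin{equation}\label{taylor}
0=T_n(\Psi_n)+P(\Psi_n)-\mu_n+\int_0^1(1-\tau)N''\big((1-\tau)\Phi_n+\tau\tilde\Phi_n\big)[\Psi_n,\Psi_n]\,d\tau .
\end{equation}
By \eqref{env}, the integral is bounded in absolute value by
\[
C\|\Psi_n\|_4^2\le C\|\Psi_n\|_6^{3/2}\le C(1+T_n(\Psi_n))^{3/4}.
\]
Hence $T_n(\Psi_n)+P(\Psi_n)$ is bounded, and Lemma \ref{lem:comp} applies to $\Psi_n$. It gives $v\in X_s$ with $\|v\|=1$ and $\Psi_n-\cJ_nv\to0$ in $L^2\cap L^4$. By \eqref{RL}, $\langle u,v\rangle=0$ and the integral tends to $\frac12N_s''(u)[v,v]$. Taking the lower limit in \eqref{taylor} yields $\mathcal H(v)\le0$, a contradiction.
\end{proof}

We shall use a standard identity. Let $\nu>0$, $\bar g\ge0$, and let $U$ be confining. Let $\varphi>0$ be a normalized scalar minimizer of $T_s(u)+\int(U|u|^2+\frac{\bar g}2|u|^4)$, with minimum $e$ and multiplier $\mu$. The operator
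\[
L=-\tfrac12(\nu\p_x^2+\Delta')+U+\bar g\varphi^2-\mu
\]
is nonnegative, with kernel $\mathbb C\varphi$. Expanding the square shows that every normalized $u$, with one or two components, satisfies
\begin{equation}\label{convex}
T_s(u)+\int\Big(U|u|^2+\frac{\bar g}2|u|^4\Big)=e+\sum_j\langle u_j,Lu_j\rangle+\frac{\bar g}2\big\||u|^2-\varphi^2\big\|^2 .
\end{equation}
In particular, scalar minimizers are unique up to a phase. By compactness, $\varphi$ depends continuously on $(\nu,\bar g)$ in $L^2\cap L^4$. For $s>1$ we write $\varphi_s$ for this function with $U=U_0$ and $\bar g=g$.

\begin{theorem}[Uniqueness]\label{thm:uniq}
Assume {\rm(H)}. For every $\eta>0$ there is $\Omega_\eta$, independent of $k_0$, such that the ground state is unique up to a constant phase whenever
\[
|\Omega|\ge\max\{\Omega_\eta,(2+\eta)k_0^2\}.
\]
\end{theorem}
\begin{proof}
Otherwise there are pairs of inequivalent ground states with $\lambda_n\to\infty$ and $s_n\to s\in[1+\eta/2,\infty]$. By \eqref{convex}, $\cM_s=\{e^{i\vartheta}\varphi_s\}$. The minimizer $\varphi_s$ is nondegenerate, because $\mathcal H(v)\ge\langle v,Lv\rangle$. By Theorem \ref{thm:main}(ii), after extracting a subsequence and adjusting phases, Lemma \ref{lem:loc} applies with $u=\varphi_s$. This is a contradiction.
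\end{proof}

For $s<1$, the limiting problem can be solved in the spin-symmetric case:
\begin{quote}
(S) $V_1=V_2=V$, $\ \delta=0$, $\ \beta_{11}=\beta_{22}$ and $g=\frac12(\beta_{11}+\beta_{12})>0$.
\end{quote}
Put $h=\frac12(\beta_{11}-\beta_{12})$, $h_+=\max\{h,0\}$, and
\[
\kappa=h(1-s^2)-\tfrac12gs^2,\qquad s_*=\Big(\frac{2h_+}{g+2h_+}\Big)^{1/2}\in[0,1).
\]
Then $\kappa>0$ for $0\le s<s_*$ and $\kappa<0$ for $s_*<s<1$. Direct computation gives
\[
U_\pm=V,\qquad B_{++}=B_{--}=g(1+\tfrac12s^2)+\kappa,\qquad B_{+-}=g(1+\tfrac12s^2)-\kappa .
\]
Let $\bar g=g(1+\frac12s^2)+\min\{\kappa,0\}$, which is nonnegative because $B_{++}\ge0$. For $s<1$, let $\varphi_s$ be the function $\varphi$ for $U=V$ and this $\bar g$. By \eqref{convex}, every normalized $u$ satisfies
\begin{equation}\label{sym}
F_s(u)=e_1(s)+\sum_j\langle u_j,Lu_j\rangle+\frac{\bar g}2\big\||u|^2-\varphi_s^2\big\|^2+\cR(u),
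\end{equation}
where
\[
\cR(u)=\frac\kappa2\big\||u_+|^2-|u_-|^2\big\|^2\quad(\kappa\ge0),\qquad\cR(u)=2|\kappa|\,\|u_+u_-\|^2\quad(\kappa\le0).
\]
The constant in \eqref{sym} is $e_1(s)$ because the other terms vanish at $u=z\varphi_s$ for a suitable unit vector $z\in\mathbb C^2$.

\begin{theorem}[Stripes and plane waves]\label{thm:phase}
Assume {\rm(H)} and {\rm(S)}, and let $k_0\to\infty$.

{\rm(i)} Uniformly for $s$ in a compact subset of $[0,s_*)$, every ground state satisfies
\[
\Phi=\tfrac1{\sqrt2}\varphi_s\big(e^{i\vartheta_+}e^{iqx}\chi_++e^{i\vartheta_-}e^{-iqx}\chi_-\big)+o(1)\quad\text{in }L^2\cap L^4
\]
for some $\vartheta_\pm\in\R$. Consequently, in $L^1\cap L^2$,
\begin{equation}\label{stripe}
|\phi_l|^2=\tfrac12\varphi_s^2\big(1+s\cos(2qx+\vartheta_+-\vartheta_-)\big)+o(1),\qquad l=1,2.
\end{equation}

{\rm(ii)} For $s$ in a compact subset of $(s_*,1)$ and $k_0$ large, there are exactly two ground states up to constant phases. They satisfy $\Phi^\pm=e^{\pm iqx}\varphi_s\chi_\pm+o(1)$ in $L^2\cap L^4$.
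\end{theorem}
\begin{proof}
It suffices to argue along sequences $s_n\to s$. By \eqref{sym}, $\cM_s$ consists of the functions $z\varphi_s$ with $|z|=1$, where $|z_+|=|z_-|$ if $\kappa>0$ and $z_+z_-=0$ if $\kappa<0$. Theorem \ref{thm:main}(ii) and \eqref{dens} give (i), as well as the form of the ground states in (ii).

Let $\kappa<0$. At $u=(\varphi_s,0)$ we have $L_+=L$ and $L_-=L+2|\kappa|\varphi_s^2>0$. So $u$ is nondegenerate by \eqref{hess}, and likewise $(0,\varphi_s)$. Given three sequences of ground states, two of them approach the same one of these minimizers, up to phases and a subsequence. Lemma \ref{lem:loc} therefore leaves at most two ground states.

Under (S), the map $(\phi_1,\phi_2)\mapsto(\bar\phi_2,\bar\phi_1)$ preserves $E$. It interchanges $e^{iqx}\varphi_s\chi_+$ and $e^{-iqx}\varphi_s\chi_-$, which are asymptotically orthogonal. Hence there are at least two.
\end{proof}

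\begin{remark}
Since $s_*<1$, part (ii) shows that the constant $2$ in Theorem \ref{thm:uniq} cannot be lowered. The value $\Omega_*=2s_*k_0^2$ is the low density transition point predicted in \cite{HZ} and \cite[eq.~(12)]{LPS}.
\end{remark}

\section{Convergence rates}
In this section $V_1=V_2=V=\frac12\sum_{i=1}^d\gamma_i^2x_i^2$, with $\gamma_i>0$ and $x_1=x$.

\subsection{Away from the critical ratio}
Fix a compact set $I\subset[0,\infty]\setminus\{1\}$. Constants are uniform for $s\in I$ and large $\lambda$. The expansion of the energy contains terms of order $1/\lambda$, but these vanish for envelopes whose components have constant phases. We control them by
\[
\Theta(u)=\sum_j\min_{\vartheta\in\R}\|\im(e^{i\vartheta}u_j)\|_{H^1}.
\]
The following estimate requires neither uniqueness nor nondegeneracy of the minimizers.

\begin{lemma}\label{lem:rigid}
There are $\eta,C>0$ such that $\Theta(u)^2\le C\big(F_s(u)-e_1(s)\big)$ whenever $s\in I$, $\|u\|=1$ and $F_s(u)\le e_1(s)+\eta$.
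\end{lemma}
\begin{proof}
Otherwise there are $s_n\to s\in I$ and normalized $u^n$ with
\[
d_n:=F_{s_n}(u^n)-e_1(s_n)\to0,\qquad\Theta(u^n)^2>nd_n.
\]
By compactness and the continuity of $e_1$, we may assume $u^n\to u\in\cM_s$ in $L^2\cap L^4$. Take $\mu,L_j,\psi_j$ from Lemma \ref{lem:min}. Multiply each $u_j^n$ by a phase so that $\langle\psi_j,u_j^n\rangle$ is real; this changes neither $F_{s_n}$ nor $\Theta$. Write $u^n=a^n+ib^n$ with $a^n,b^n$ real, and let $t_n=\|b^n\|^2$.

Then $b_j^n\perp\psi_j$. Since $u_j\in\mathbb C\psi_j$, we have $b^n\to0$ in $L^2\cap L^4$ and $(a_j^n)^2\to|u_j|^2$ in $L^2$. Using $N_{s_n}(b^n)\ge0$ and $U_j=V+j\delta p_s/2$, we find
\begin{align*}
F_{s_n}(u^n)-F_{s_n}(a^n)&\ge(T_{s_n}+P_{s_n})(b^n)+\sum_{j,l}B_{jl}(s_n)\int(a_l^n)^2(b_j^n)^2\\
&=\sum_j\langle b_j^n,L_jb_j^n\rangle+\mu t_n+o(1)\|b^n\|_{H^1}^2 .
\end{align*}
The first line also gives $F_{s_n}(a^n)\le e_1(s)+o(1)$. Hence
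\begin{align*}
e_1(s_n)\le F_{s_n}\Big(\frac{a^n}{\sqrt{1-t_n}}\Big)&=F_{s_n}(a^n)+t_n(F_{s_n}+N_{s_n})(a^n)+O(t_n^2)\\
&\le F_{s_n}(a^n)+(\mu+o(1))t_n .
\end{align*}
Subtracting, $d_n\ge\sum_j\langle b_j^n,L_jb_j^n\rangle-o(1)\|b^n\|_{H^1}^2$. The second eigenvalue of $L_j$ is positive, so $L_j$ is $H^1$-coercive on $\psi_j^\perp$. Thus $\Theta(u^n)^2\le2\|b^n\|_{H^1}^2\le Cd_n$, a contradiction.
\end{proof}

We put $\|u\|_Y=\|u\|_{H^2}+\||\bx|u\|$.

\begin{lemma}\label{lem:reg}
Every $u\in\cM_s$ satisfies $\|u\|_Y\le C$. If $\Phi$ is a ground state with envelope $u^0$, and $\Upsilon$ is given by \eqref{decomp}, then $\|u^0\|_{H^2}+\lambda^2\|\Upsilon\|\le C$.
\end{lemma}
\begin{proof}
We have $K\ge0$ and $[x_i,[x_i,K]]=-1$. Therefore
\[
2\re\langle K\Phi,V\Phi\rangle=\sum_i\gamma_i^2\Big(\langle x_i\Phi,Kx_i\Phi\rangle-\tfrac12\|\Phi\|^2\Big)\ge-C\|\Phi\|^2
\]
for Schwartz functions. These form a core for $K+V$, which is an infinitesimally bounded perturbation of the harmonic oscillator. So $\|K\Phi\|^2\le\|(K+V)\Phi\|^2+C\|\Phi\|^2$ on its domain.

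For a ground state, the multiplier $\cE(\Phi)+N(\Phi)$ and the norm $\|\Phi\|_6$ are bounded, by Theorem \ref{thm:main} and \eqref{env}. The Euler--Lagrange equation then gives $\|(K+V)\Phi\|\le C$. Hence $\|K\Phi\|\le C$, and \eqref{bandbounds} gives the stated bound. For $u\in\cM_s$, apply the same argument to $-\frac12(\nu\p_x^2+\Delta')$.
\end{proof}

Fix $\tau_0\in(0,\frac12]$ with $\tau_0\le p_s$ for all $s\in I\cap[0,1)$. Call $u$ \emph{band-limited} if $\hat u$ is supported in $\{|\xi_1|<\tau_0\lambda\}$. For such $u$, define $\cL u$ by
\[
\widehat{\cL u}(\xi)=\chi(\xi_1/\lambda)\sum_j\hat u_j(\xi-jq\mathbf e_x).
\]
The summands have disjoint supports, so $\|\cL u\|=\|u\|$. Since $|\chi|=1$ and $\chi\cdot\chi'=0$, differentiation in $\xi$ gives
\begin{equation}\label{trap}
\int V|\cL u|^2=\int V|u|^2+O(\lambda^{-2})\|u\|^2 .
\end{equation}
Let $G(\Phi)=N(\Phi)+\frac\delta2\int(|\phi_1|^2-|\phi_2|^2)$ be the part of $\cE$ other than $T$ and the trap energy. By H\"older's inequality, $G$ is Lipschitz for the $L^2$ norm on bounded subsets of $L^2\cap L^6$. The same is true of $N_s$.

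\begin{lemma}\label{lem:exp}
If $u$ is band-limited and $\|u\|_Y\le M$, then
\[
|\cE(\cL u)-F_s(u)|\le C_M\big(\lambda^{-2}+\lambda^{-1}\Theta(u)\big).
\]
\end{lemma}
\begin{proof}
Taylor expansion of $\vep_-$ and $\chi$ at $jp_s$ gives
\begin{gather*}
T(\cL u)=T_s(u)+\sum_j\frac{\vep_-'''(jp_s)}{6\lambda}\int\xi_1^3|\hat u_j|^2+O(\lambda^{-2}),\\
\|\cL u-\cJ u-\lambda^{-1}\cJ'Du\|\le C\lambda^{-2}.
\end{gather*}
The functions $\cL u$, $\cJ u$ and $\cJ'Du$ are bounded in $L^2\cap L^6$, the first by \eqref{env}. Hence
\[
G(\cL u)=G(\cJ u)+\lambda^{-1}G'(\cJ u)[\cJ'Du]+O(\lambda^{-2}).
\]

Expand both terms in powers of $e^{iqx}$. Oscillating terms occur only for $s<1$, where $q\ge\tau_0\lambda$. Since $H^2\subset L^\infty$, their amplitudes are bounded in $W^{2,1}$ for $G(\cJ u)$ and in $W^{1,1}$ for $G'(\cJ u)[\cJ'Du]$. Integrating by parts twice and once, respectively, shows that they contribute $O(\lambda^{-2})$ to $G(\cL u)$.

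The nonoscillating part of $G(\cJ u)$, added to $\int V|u|^2$, is $P_s(u)+N_s(u)$. In the first order term, a product $\bar u_{j_1}u_{j_2}\bar u_{j_3}Du_{j_4}$ is nonoscillating only if $j_1+j_3=j_2+j_4$, and it then equals $|u_{j_2}|^2\bar u_{j_4}Du_{j_4}$. The vectors $\chi_j,\chi_j'$ are real. In view of \eqref{trap}, it follows that $\cE(\cL u)-F_s(u)$ is $O(\lambda^{-2})$ plus $\lambda^{-1}$ times a linear combination, with bounded coefficients, of
\[
\int\xi_1^3|\hat u_j|^2,\qquad\int\re(\bar u_jDu_j),\qquad\int|u_l|^2\re(\bar u_jDu_j).
\]

These three quantities are unchanged when $u_j$ is multiplied by a phase. Write $e^{i\vartheta}u_j=a+ib$ with $a,b$ real. As $|\hat a|^2$ and $|\hat b|^2$ are even, the first is at most $2\|a\|_{H^2}\|b\|_{H^1}$ in absolute value. Since $\re(\bar u_jDu_j)=a\p_xb-b\p_xa$, the other two are $O(\|b\|_{H^1})$. Minimizing over $\vartheta$ completes the proof.
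\end{proof}

\begin{theorem}[Optimal remainder]\label{thm:rate}
Assume {\rm(H)}, with $V_1=V_2$ harmonic. For $s\in I$ and large $\lambda$,
\[
|E_g-e_0-e_1(s)|\le C\lambda^{-2}.
\]
For every ground state $\Phi$ there is a normalized $u$ with $\|\Phi-\cJ u\|\le C\lambda^{-1}$ and $F_s(u)\le e_1(s)+C\lambda^{-2}$.
\end{theorem}
\begin{proof}
Take an even $\zeta\in C_c^\infty(-\tau_0,\tau_0)$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$. For all $u\in H^2$,
\begin{equation}\label{cut}
\|u-\zeta(D/\lambda)u\|+\|\zeta'(D/\lambda)u\|\le C\lambda^{-2}\|u\|_{H^2}.
\end{equation}

\emph{Upper bound.} Let $u\in\cM_s$ be real, and set $v=\zeta(D/\lambda)u$. Then $v$ is real and band-limited, and $T_s(v)\le T_s(u)$. By Lemma \ref{lem:reg} and \eqref{cut}, $\|v-u\|\le C\lambda^{-2}$ and $\|x_iv\|\le\|x_iu\|+C\lambda^{-3}$. Hence $F_s(v)\le e_1(s)+C\lambda^{-2}$. Since $\Theta(v)=0$ and $\|v\|=1+O(\lambda^{-2})$, Lemma \ref{lem:exp} gives
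\begin{equation}\label{upper}
E_g-e_0\le e_1(s)+C\lambda^{-2}.
\end{equation}

\emph{Lower bound.} Let $\Phi$ be a ground state with envelope $u^0$, and set $v=\zeta(D/\lambda)u^0$. By Lemma \ref{lem:reg} and \eqref{cut}, $\|v\|_{H^2}\le C$ and $\|\Phi-\cL v\|\le C\lambda^{-2}$. Also $T(\cL v)\le T(\Phi)$, because $\cL v$ is obtained from $\Phi$ by dropping $\Upsilon$ and cutting off $f$.

To compare the trap energies, put $\zeta_j(p)=\zeta(p-jp_s)$. Then $\hat v_j(\xi-jq\mathbf e_x)=\zeta_j(p)\chi(p)\cdot\hat\Phi(\xi)$. As $\chi'\cdot\chi=0$, the $\xi_1$ derivative of this function is
\[
\zeta_j\,\chi\cdot\p_{\xi_1}\hat\Phi+\lambda^{-1}\big(\zeta_j'f+\zeta_j\,\chi'\cdot\hat\Upsilon\big).
\]
The expression in parentheses is $O(\lambda^{-2})$ in $L^2$, and it is absent for derivatives in $\xi'$. The $\zeta_j$ have disjoint supports, so $\|x_iv\|\le\|x_i\Phi\|+C\lambda^{-3}$. With \eqref{trap} and the Lipschitz bound for $G$, we obtain $\cE(\cL v)\le\cE(\Phi)+C\lambda^{-2}$.

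Let $u=v/\|v\|$. Lemma \ref{lem:exp} now yields
\begin{equation}\label{lower}
e_1(s)\le F_s(u)\le E_g-e_0+C\big(\lambda^{-2}+\lambda^{-1}\Theta(u)\big).
\end{equation}
Since $\Theta(u)$ is bounded, \eqref{upper} and \eqref{lower} show that Lemma \ref{lem:rigid} applies for large $\lambda$. It gives $\Theta(u)^2\le C(\lambda^{-2}+\lambda^{-1}\Theta(u))$, and so $\Theta(u)\le C/\lambda$. Inserting this into \eqref{lower} proves both energy estimates. Finally, $\|\Phi-\cJ u\|\le\|\Phi-\cL u\|+\|\cL u-\cJ u\|\le C/\lambda$.
\end{proof}

\begin{remark}
The order $\lambda^{-2}$ cannot be improved in general. For $k_0=0$, $A=0$ and $\delta\ne0$, the remainder is exactly $\frac12\big(|\Omega|-\sqrt{\Omega^2+\delta^2}\big)\sim-\delta^2/(8\lambda^2)$.
\end{remark}

\begin{corollary}[Profiles and the transition]\label{cor:rate}
In the setting of Theorem \ref{thm:rate}, let $\Phi$ be a ground state.

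{\rm(i)} If $I\subset(1,\infty]$, then $\|\Phi-e^{i\vartheta}\varphi_s\chi_0\|\le C|\Omega|^{-1/2}$ for some $\vartheta\in\R$.

{\rm(ii)} Assume {\rm(S)}, $\beta_{11}>\beta_{12}$ and $I\subset[0,1)$; the set $I$ may contain $s_*$. There is a unit vector $z\in\mathbb C^2$ with $\|\Phi-\cJ(z\varphi_s)\|\le C/k_0$. With $m=|z_+|^2-|z_-|^2$ and $\Omega_*=2s_*k_0^2$,
\[
m^2\le\frac C{\Omega_*-|\Omega|}\quad\text{if }|\Omega|<\Omega_*,\qquad1-m^2\le\frac C{|\Omega|-\Omega_*}\quad\text{if }|\Omega|>\Omega_* .
\]
If $I\subset[0,s_*)$, the error in \eqref{stripe} is $O(1/k_0)$ in $L^1$.
\end{corollary}
\begin{proof}
Take $u$ from Theorem \ref{thm:rate}. The coefficients of $L$ depend continuously on $s$, so $L$ is $H^1$-coercive on $\varphi_s^\perp$, uniformly for $s\in I$. By \eqref{convex} or \eqref{sym}, $\|u-z\varphi_s\|_{H^1}\le C/\lambda$ for some $z$ with $|z|=1$. This gives (i) and the first claim of (ii).

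In case (ii), \eqref{sym} also gives $\cR(u)\le Ck_0^{-2}$. The function $\cR^{1/2}$ is Lipschitz on bounded subsets of $L^4$, so $\cR(z\varphi_s)\le Ck_0^{-2}$. Now $\cR(z\varphi_s)$ equals $\frac12|\kappa|\|\varphi_s\|_4^4$ times $m^2$ if $\kappa>0$, and times $1-m^2$ if $\kappa<0$. Since $\kappa=(h+g/2)(s_*^2-s^2)$ and $s_*>0$, we have $k_0^2|\kappa|\ge C^{-1}\big||\Omega|-\Omega_*\big|$. This proves the bounds on $m$. If $I\subset[0,s_*)$, then $|m|\le C/k_0$, and the last claim follows from \eqref{dens}.
\end{proof}

\begin{remark}
The passage from stripes to plane waves thus takes place within a bounded interval of $|\Omega|$ around $\Omega_*$, although $\Omega_*$ has order $k_0^2$. Also, the error $O(1/k_0)$ in \eqref{stripe} is negligible against the contrast $s$ as soon as $|\Omega|\gg k_0$. For these systems, this proves the density modulation anticipated in \cite{BC15} throughout the regime $k_0\ll|\Omega|\ll k_0^2$.
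\end{remark}

\subsection{At the critical ratio}
The value $s=1$ has to be excluded from Theorem \ref{thm:rate}. There the lower band is quartic at its minimum, and the edge of the condensate produces a larger remainder.

\begin{theorem}[Critical exponent]\label{thm:crit}
Let $d=1$ and $V=\frac12\gamma^2x^2$. Assume {\rm(H)}, {\rm(S)}, $\beta_{11}\ge\beta_{12}$ and $|\Omega|=2k_0^2$. For large $k_0$,
\[
C^{-1}k_0^{-6/5}\le E_g+k_0^2-e_1(1)\le Ck_0^{-6/5}.
\]
\end{theorem}
\begin{proof}
Write $\rho_*=(\mu-V)_+/g=\frac{\gamma^2}{2g}(a^2-x^2)_+$ with $a>0$, and put $\ell=k_0^{-2/5}$. For normalized $\Phi$, let $v=(\phi_1+\phi_2)/\sqrt2$, $w=(\phi_1-\phi_2)/\sqrt2$ and $\rho=|v|^2+|w|^2$. Completing squares gives
\begin{equation}\label{crit}
\begin{split}
\cE(\Phi)-e_1(1)={}&\tfrac12\|Dv-2k_0w\|^2+\tfrac12\|Dw\|^2+\tfrac g2\|\rho-\rho_*\|^2\\
&+\int(V-\mu)_+\rho+2h\|\re(v\bar w)\|^2 .
\end{split}
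\end{equation}
All five terms are nonnegative.

\emph{Upper bound.} Let $\zeta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Take $v=\sqrt{\rho_*}\,\zeta((a-|x|)/\ell)$ and $w=Dv/(2k_0)$. The first, fourth and fifth terms vanish. We have $\|v''\|^2\le C\ell^{-2}$ and $\|v'\|_\infty^2\le C\ell^{-1}$. Since $k_0^{-2}=\ell^5$,
\[
\|Dw\|^2\le C\ell^3,\qquad\|\rho-\rho_*\|^2\le C\ell^3,\qquad\|\rho-\rho_*\|_1\le C\ell^2.
\]
Normalization multiplies $\Phi$ by $1+O(\ell^2)$ and preserves these bounds. So the minimum of \eqref{crit} is at most $C\ell^3=Ck_0^{-6/5}$.

\emph{Lower bound.} Suppose \eqref{crit} is $o(\ell^3)$ along a sequence of ground states with $k_0\to\infty$. For $|y|<1$, set
\[
\tilde v(y)=\ell^{-1/2}v(a+\ell y),\qquad\tilde w(y)=2k_0\ell^{1/2}w(a+\ell y).
\]
The first three terms of \eqref{crit} show that, in $L^2(-1,1)$,
\[
D\tilde v-\tilde w\to0,\qquad D\tilde w\to0,\qquad|\tilde v|^2+\tfrac14\ell^3|\tilde w|^2\to\frac{\gamma^2a}g(-y)_+ .
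\]
The first two limits give $\tilde w=c+o(1)$ and $\tilde v=c'+icy+o(1)$ uniformly, with $c,c'\in\mathbb C$ depending on $k_0$. The third shows that $\tilde v$ is bounded in $L^2$, so $c$ and $c'$ are bounded. Along a subsequence they converge, and their limits satisfy $|c'+icy|^2=\gamma^2a(-y)_+/g$ on $(-1,1)$. This is impossible, because the left side is a polynomial in $y$.
\end{proof}

\section{Conclusions}
For large couplings, the ground states of a trapped SO-coupled BEC are governed by the family of functionals \eqref{limit}, at every value of $s=|\Omega|/(2k_0^2)$. This gives the value $C_0=1/8$ and the profiles in the regimes left open in \cite{BC15}. It also gives uniqueness for $s>1$ and, for spin-symmetric systems, a proof of the stripe and plane-wave phases. For harmonic traps the remainder in the energy is $O(\lambda^{-2})$ away from $s=1$, and it can have exact order $k_0^{-6/5}$ at $s=1$.

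We have not determined the position of the stripes, nor the number of ground states in the stripe phase or as $s$ tends to $s_*$ or $1$. The matrix $A$ has been kept fixed. The high density regime, in which the interaction energy is comparable to $k_0^2$ and a tricritical point is predicted \cite{LPS}, is therefore not covered.

\end{document}
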